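\documentclass[english]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fb}{\mathfrak{b}}

\title[Curve classes on singular varieties]{Transverse threefolds and curve classes \\ on singular rationally connected varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

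\begin{document}

\begin{abstract}
By a recent theorem of Hu and Wu, classes of curves generate the integral cohomology of degree $2n-2$ of a rationally connected projective manifold of dimension $n$. We extend this statement to singular varieties. For every normal rationally connected projective variety $X$, the quotient of $H^{2n-2}(X,\Z)$ by the classes of complete curves in the smooth locus is torsion free. It vanishes if $X$ has rational singularities in codimension two, and in particular for all klt Fano varieties. The proof combines a moving lemma, which reduces the problem to a threefold, with $K$-theory with finite coefficients.
\end{abstract}

\maketitle

\section{Introduction}

On a complex projective manifold $X$ of dimension $n$, every integral Hodge class of degree $2n-2$ has an algebraic multiple. The integral Hodge conjecture in this degree is thus the vanishing of a finite group $Z^{2n-2}(X)$, the torsion subgroup of the quotient of $H^{2n-2}(X,\Z)$ by the classes of curves. Koll\'ar \cite{Kol92} showed that this group is non-zero for very general hypersurfaces of suitable degree in $\PP^4$. Soul\'e and Voisin \cite{SV05} asked whether it vanishes for rationally connected manifolds.

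Voisin \cite{Voi06} proved this for threefolds. H\"oring and Voisin \cite{HV11} proved it when $-K_X$ is the determinant of a $1$-ample bundle of rank $n-3$ with a section cutting out a threefold with isolated canonical singularities. This covers Fano fourfolds and Fano fivefolds of index two, and Floris \cite{Flo13} and Liu \cite{Liu19} extended the result to Fano manifolds of index $n-3$. The question has now been settled.

\begin{theorem}[Hu--Wu {\cite[Thm.~1.1, Cor.~1.3]{HW26}}]\label{thmHW}
Let $Y$ be a rationally connected projective manifold. Then $H_2(Y,\Z)$ is generated by classes of curves. More generally, $Z^{2n-2}(Y)=0$ for every projective manifold $Y$ of dimension $n$ whose maximal rationally connected quotient has dimension at most two.
\end{theorem}

Other proofs of the first assertion are due to Tian and Xu \cite{TX26} and to Beraldo \cite{Ber26}.

The varieties produced by the minimal model program are singular, and the problem makes sense for them as well. Let $X$ be a normal complex projective variety of dimension $n\geq 2$ and let $U=X_{reg}$. Since $X_{sing}$ has real dimension at most $2n-4$, Poincar\'e duality on $U$ gives
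\begin{equation}\label{duality}
H_2(U,\Z)=H^{2n-2}(X,X_{sing};\Z)=H^{2n-2}(X,\Z).
\end{equation}
A complete curve contained in $U$ therefore has a class in $H^{2n-2}(X,\Z)$, whereas a curve meeting $X_{sing}$ in general has none. Let $A(X)$ be the subgroup generated by these classes, and set
$$
Z^{2n-2}(X):=\bigl(H^{2n-2}(X,\Z)/A(X)\bigr)_{tors}.
$$

\begin{question}
Let $X$ be normal and rationally connected. Does $Z^{2n-2}(X)$ vanish? Is $H^{2n-2}(X,\Z)$ equal to $A(X)$?
\end{question}

Our main result answers the first question with no restriction on the singularities, and the second under a condition which only concerns codimension two.

\begin{theorem}\label{thmmain}
Let $X$ be a normal, rationally connected, complex projective variety of dimension $n\geq 2$.

i) The group $Z^{2n-2}(X)$ is trivial.

ii) Suppose that $X$ has rational singularities outside a closed subset of codimension at least three. Then $H^{2n-2}(X,\Z)$ is generated over $\Z$ by classes of complete curves contained in $X_{reg}$.
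\end{theorem}

Klt singularities are rational, and log Fano varieties are rationally connected \cite{Zha06}. So we obtain:

\begin{corollary}
Let $(X,\Delta)$ be a projective klt pair of dimension $n\geq2$ with $-(K_X+\Delta)$ nef and big. Then $H^{2n-2}(X,\Z)$ is generated by classes of complete curves contained in $X_{reg}$.
\end{corollary}

The theorem also applies to much worse singularities.

\begin{example}\label{exmonoid}
Let $X\subset\PP^{n+1}$, $n\geq3$, be a hypersurface of degree $d$ whose only singularity is a point of multiplicity $d-1$. It is rational, and by the Lefschetz theorem a general surface section carries a homology class of degree one. Hence the degrees of the curves of $X$ \emph{avoiding the singular point} have greatest common divisor $1$. Note that $K_X$ is ample for $d>n+2$, and that Koll\'ar's counterexamples specialise to such hypersurfaces.
\end{example}

\begin{remark}
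The hypothesis in ii) cannot be dropped, even for log canonical singularities. Let $X$ be a quartic surface whose only singularity is an ordinary triple point. Its minimal resolution $Y$ is rational, and the exceptional curve $E$ is elliptic. The kernel of $H^2(X,\Z)\to H^2(Y,\Z)$ is $H^1(E,\Z)\neq0$. It meets $A(X)$ trivially, because $\mathrm{Pic}\,X$ injects into $\mathrm{Pic}\,Y=H^2(Y,\Z)$.

Nor can one ask for rational curves in ii). The quotient of $(\C/\Z[e^{2i\pi/3}])^2$ by the diagonal action of $\mu_3$ is a rational klt surface whose smooth locus contains no complete rational curve.
\end{remark}

The known proofs of Theorem \ref{thmHW} rest on very free rational curves. Such curves exist in the smooth locus of a klt Fano variety \cite{Xu26, CT26}, but not in the generality of Theorem \ref{thmmain}, as the examples show. We will instead take Theorem \ref{thmHW} as an input and compare $X$ with a resolution. Throughout, $\pi:Y\to X$ is a resolution obtained by blowing up an ideal $\fb$ cosupported on $X_{sing}$, such that $E=Y\setminus U$ is a simple normal crossing divisor.

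\begin{theorem}\label{thmcompare}
Let $X$ be a normal projective variety of dimension $n\geq2$. If $CH_0(Y)$ is supported on a closed subset of dimension at most two, then $\pi^*:Z^{2n-2}(X)\to Z^{2n-2}(Y)$ is injective.
\end{theorem}

The hypothesis holds when the maximal rationally connected quotient of $Y$ has dimension at most two. With Theorem \ref{thmHW} this gives:

\begin{corollary}\label{cormrc}
If the maximal rationally connected quotient of $Y$ has dimension at most two, then $Z^{2n-2}(X)=0$. In particular $Z^4(X)=0$ for every normal uniruled projective threefold.
\end{corollary}

Let us describe the idea when $X$ is a threefold and $E$ is a smooth regular surface. Suppose that $N\beta\in A(X)$ and that $\pi^*\beta$ is the class of a cycle $z$. We want to move $z$ away from $E$. For a suitable choice of $z$, the cycle $Nz$ is rationally equivalent to a cycle in $U$. Then $z|_E$ is a torsion zero-cycle, hence trivial by Roitman's theorem. Further obstructions live on the infinitesimal neighbourhoods of $E$. They lie in $\Q$-vector spaces, so they vanish too. $K$-theory with finite coefficients turns this into a proof, and also keeps track of the class in $H_2(U,\Z)$. It yields two curves which agree to high order along $E$, and a linkage argument on $X$ moves their difference into $U$. Since we return from $K$-theory to cycles through $c_2$, we first have to reduce to dimension three.

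Several ingredients have a history. The moving lemma of Section \ref{secthreefold} is a variant of the residual constructions of Chow and Hironaka \cite{Hir68}. The use of $K$-theory with finite coefficients follows the work on Roitman's theorem for singular surfaces \cite{BPW96}; see also \cite{CTV12} for the relation with the integral Hodge conjecture. Doubling a variety along a divisor is a device of Levine, used for zero-cycles by Binda and Krishna \cite{BK18}.

\section{Transverse threefolds}\label{secthreefold}

In this section $Y$ is a projective manifold of dimension $n\geq2$, $E=\sum E_i$ is a non-empty simple normal crossing divisor, and $U=Y\setminus E$. A \emph{cycle in $U$} is a $1$-cycle on $Y$ whose support is disjoint from $E$. Smooth curves and surfaces may be disconnected.

A morphism $\varphi:W\to Y$ with $W$ smooth is \emph{transverse} at $w$ if local equations of the components of $E$ through $\varphi(w)$ pull back to functions with independent differentials at $w$. We write $b(W)$ for the closed set where this fails, and call $\varphi$ transverse if $b(W)=\emptyset$. When $W$ is finite, this means that $\varphi(W)\subset U$. We set $E_W=\varphi^{-1}(E)$ and $U_W=\varphi^{-1}(U)$.

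\begin{theorem}\label{thmthreefold}
Let $z_0$ be a $1$-cycle on $Y$, $z'$ a cycle in $U$, and $N\geq1$ an integer such that $Nz_0-z'$ is algebraically trivial. Let $S_0\to Y$ be a morphism from a smooth projective surface. Then there exist a connected smooth projective threefold $T$, a transverse morphism $g:T\to Y$, a morphism $\sigma:S\to T$ from a smooth projective surface, a $1$-cycle $z_T$ on $T$ and a cycle $z'_T$ in $U_T$ such that:
\begin{enumerate}
\item[i)] $g_*z_T$ is rationally equivalent to $z_0$, and $g_*z'_T=z'$;
\item[ii)] $Nz_T-z'_T=\sigma_*\Theta$ for an algebraically trivial divisor $\Theta$ on $S$;
\item[iii)] the image of $H_3(S,\Q)$ in $H_3(Y,\Q)$ contains that of $H_3(S_0,\Q)$;
\item[iv)] $g_*:H_j(T,U_T;\Z)\to H_j(Y,U;\Z)$ is bijective for $j=2,3$.
\end{enumerate}
\end{theorem}

\subsection{Construction of the threefold}

Let $Y^{(2)}$ be the blow-up of $Y\times Y$ along the diagonal, $\sE$ its exceptional divisor, and $p,q:Y^{(2)}\to Y$ the two projections, which are smooth. Let $H$ be the pull-back of a very ample divisor on $Y\times Y$ such that $H-\sE$ is very ample. Choose $A_0\in|H|$ and $A_1,\ldots,A_n\in|H-\sE|$, general with respect to the finitely many varieties to which the following construction is applied.

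For $\varphi:W\to Y$ with $W$ smooth and projective, put $W^{(2)}=W\times_{Y,p}Y^{(2)}$ and define inside $W^{(2)}$
$$
\widehat W=A_1\cap\ldots\cap A_{n-1},\quad W^0=\widehat W\cap\sE,\quad W^+=\widehat W\cap A_0,\quad W^-=\widehat W\cap A_n .
$$
These varieties are smooth by Bertini's theorem, and we map them to $Y$ by $q$. The last three have the same dimension as $W$, and
\begin{equation}\label{linequiv}
W^0+W^-\sim W^+ \quad\text{on }\widehat W.
\end{equation}
As $H-\sE$ restricts to $\sO(1)$ on the fibres $\PP^{n-1}$ of $\sE$, the projection $W^0\to W$ is birational. It commutes with the maps to $Y$.

\begin{lemma}\label{lembad}
If $b(W)\neq\emptyset$, then $\dim b(W^\pm)<\dim b(W)$. If $W$ is transverse, so are $\widehat W$ and $W^\pm$.
\end{lemma}

\begin{proof}
The map $q:W^{(2)}\to Y$ is smooth off $\sE$. On $\sE$ it is the composition of a $\PP^{n-1}$-bundle over $W$ with $\varphi$. Hence $b(W^{(2)})$ lies in the restriction of this bundle to $b(W)$. Outside this set, Bertini's theorem applied to the strata of $q^{-1}(E)$ shows that intersecting with the $A_i$ preserves transversality. Finally, each $A_i$ lowers the dimension of this set by one.
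\end{proof}

Given a smooth surface $S_1\to Y$ and a divisor $\Theta_1$ on it, we say that $(S_1,\Theta_1)$ is \emph{transverse} if $\Theta_1$ has simple normal crossing support and all the strata are transverse. The strata are $S_1$, the components of $\Theta_1$, and their intersection points.

\begin{lemma}\label{lemmoving}
Under the assumptions of Theorem \ref{thmthreefold}, there are a cycle $z$ rationally equivalent to $z_0$, a smooth projective surface $S_1\to Y$ and an algebraically trivial divisor $\Theta_1$ on $S_1$ with the following properties. The pair $(S_1,\Theta_1)$ is transverse, $\Theta_1$ pushes forward to $Nz-z'$, and the image of $H_3(S_1,\Q)$ in $H_3(Y,\Q)$ contains that of $H_3(S_0,\Q)$.
\end{lemma}

\begin{proof}
Let $c=\sum a_iC_i$ be a $1$-cycle on $Y$, where we identify each component with its normalisation. Put $c^\pm=\sum a_iq_*C_i^\pm$. By \eqref{linequiv}, $c$ is rationally equivalent to $c^+-c^-$. Applying this twice to $z_0$ and using Lemma \ref{lembad}, we find a cycle $z$ with transverse components. From now on $c=Nz-z'=\sum a_iC_i$; all the $C_i$ are transverse.

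By the definition of algebraic equivalence and resolution of singularities, $c$ is the push-forward of an algebraically trivial divisor $\Theta_1$, with simple normal crossing support, on a smooth projective surface $S_1$. We add to $S_1$ a disjoint copy of $S_0$ carrying the zero divisor.

Write $\Theta_1=\sum n_\alpha B_\alpha$. Its pull-back to $S_1^\pm$ is $\Theta_1^\pm=\sum n_\alpha B_\alpha^\pm$, and the strata of $(S_1^\pm,\Theta_1^\pm)$ are the components of the $W^\pm$, for $W$ a stratum of $(S_1,\Theta_1)$. If $B_\alpha$ has degree $e$ over the normalisation $C$ of its image in $Y$, then $B_\alpha^\pm=B_\alpha\times_CC^\pm$ has degree $e$ over $C^\pm$. If $B_\alpha$ is contracted in $Y$, so are the components of $B_\alpha^\pm$. Therefore $q_*\Theta_1^\pm=c^\pm$. We now replace $(S_1,\Theta_1)$ by
$$
\Bigl(S_1^+\sqcup S_1^-\sqcup\bigsqcup_i\widehat C_i,\quad \Theta_1^+-\Theta_1^-+\sum_ia_i(C_i^0+C_i^--C_i^+)\Bigr).
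$$
The new divisor is algebraically trivial and still pushes forward to $c$. For $\gamma\in H^1(S_1,\Q)$, the classes $\gamma\cap[S_1]$ and $\gamma\cap([S_1^+]-[S_1^-])$ have the same image in $H_3(Y,\Q)$ by \eqref{linequiv}, so the condition on $H_3$ is preserved. On the surfaces $\widehat C_i$ the new pair is transverse, by Lemma \ref{lembad} and Bertini's theorem. On the other components the dimension of the non-transverse locus of each stratum has dropped. After three such replacements the pair is transverse.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmthreefold}]
Take $z$ and $(S_1,\Theta_1)$ from Lemma \ref{lemmoving}. Components of $\Theta_1$ may cancel in $Y$, and we need them to cancel in $T$ as well. We first arrange this on a normal crossing surface.

{\em a) The surface.} The crossing points of $\Theta_1$ lie over $U$. After blowing them up, the components $B_\alpha$ of $\Theta_1$ which meet $E_{S_1}$ are pairwise disjoint. Let $B$ be their union and $n_\alpha$ their coefficients. Let $C$ be the normalisation of the union of the image of $B$ in $Y$ with the support of $z$. As $B$ is transverse, $C$ is transverse and $B\to C$ is \'etale at the points of $E_B$.

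Put $S_2=C\times\PP^1$. Choose a morphism $B\to\PP^1$ which is injective on $E_B$. The resulting map $B\to S_2$ is an embedding over a neighbourhood of $E$. Embed $S_1$ and $S_2$ in disjoint linear subspaces of some $\PP^r$, hence in $Y\times\PP^r$. Let $J\to B$ be the ruled surface whose fibre over a point is the line joining its two images in $\PP^r$. Set $S=S_1\sqcup J\sqcup S_2$, and let $\Sigma\subset Y\times\PP^r$ be its image.

Near $E\times\PP^r$, the three surfaces are embedded and transverse. Moreover $S_1$ and $S_2$ are disjoint, and $J$ meets each of them along a copy of $B$, with distinct tangent planes. Thus $\Sigma$ meets each $E_i\times\PP^r$ in a nodal curve. It meets the double intersections of these divisors in reduced points and misses the triple intersections.

Let $B_\alpha^1$ and $B_\alpha^2$ be the sections of $J$ over $B_\alpha$ which map to $S_1$ and $S_2$. Let $z^E$ be the part of $z$ formed by the components meeting $E$, viewed as a combination of components of $C$. The divisors
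$$
\sum n_\alpha(B_\alpha^2-B_\alpha^1)\ \text{ on }J,\qquad Nz^E\times\{0\}-\sum n_\alpha B_\alpha^2\ \text{ on }S_2
$$
have degree zero on the rulings; for the second one this holds because $\Theta_1$ pushes forward to $Nz-z'$. Adding fibres lying over $U$, we make them algebraically trivial. Together with $\Theta_1$ they form an algebraically trivial divisor $\Theta$ on $S$. Its push-forward to $Y$ is $Nz-z'$. Its push-forward to $Y\times\PP^r$ differs from $Nz\times\{0\}$ by a cycle in $U\times\PP^r$.

{\em b) The threefold.} Let $T_0\subset Y\times\PP^r$ be a general complete intersection threefold of large multidegree containing $\Sigma$. It is smooth off $\Sigma$ and at the generic points of $\Sigma$, hence normal and irreducible. Recall from \cite{AK79} that a general hypersurface of large degree containing a subscheme of a projective manifold $M$ is smooth, provided that for each $e$ the locus where the subscheme has embedding dimension $e$ is empty or has dimension $<\dim M-e$. We apply this repeatedly on each intersection of components of $E\times\PP^r$. By a), it shows that $T_0$ is smooth and transverse along $E\times\PP^r$.

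Let $T\to T_0$ be a resolution which is an isomorphism over the smooth locus. After blowing up points of $S$ lying over $U$ and pulling back $\Theta$, we get a morphism $\sigma:S\to T$. Let $z_T$ be the strict transform of $z\times\{0\}$ in $S$, pushed forward to $T$, and put $z'_T=Nz_T-\sigma_*\Theta$. By a), this is a cycle in $U_T$, and i), ii), iii) hold.

{\em c) Relative homology.} The duality $H_j(Y,U)=H^{2n-j}(E)$ and the Mayer--Vietoris spectral sequence of $E$ give $H_2(Y,U)=\bigoplus_iH_0(E_i)$ and an exact sequence
$$
\bigoplus_iH_2(E_i)\to\bigoplus_{i<j}H_0(E_i\cap E_j)\to H_3(Y,U)\to\bigoplus_iH_1(E_i)\to0,
$$
with integral coefficients. Both are functorial for transverse morphisms. By the Lefschetz theorem, the map from the surface $g^{-1}(E_i)$ to $E_i$ is bijective on $H_0$ and $H_1$, and surjective on $H_2$. Likewise the map from the curve $g^{-1}(E_i\cap E_j)$ to $E_i\cap E_j$ is bijective on $H_0$. The five lemma gives iv).
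\end{proof}

\subsection{Consequences of the transversality property}

\begin{lemma}\label{lemlift}
Assume that $CH_0(Y)$ is supported in dimension at most two. Let $\beta\in H_2(U,\Z)$. Suppose that a non-zero multiple of $\beta$ is the class of a cycle in $U$, and that the image of $\beta$ in $H_2(Y,\Z)$ is algebraic. Then there are a connected smooth projective threefold $T$, a transverse morphism $g:T\to Y$, and a class $\beta_T\in H_2(U_T,\Z)$ with $g_*\beta_T=\beta$, satisfying the following condition.

\smallskip
$(*)$ There exist $N\geq1$, a $1$-cycle $z_T$ on $T$, a cycle $z'_T$ in $U_T$, a morphism $\sigma:S\to T$ from a smooth projective surface and an algebraically trivial divisor $\Theta$ on $S$, such that
\begin{enumerate}
\item[a)] $\beta_T$ maps to $[z_T]$ in $H_2(T,\Z)$, and $N\beta_T=[z'_T]$ in $H_2(U_T,\Z)$;
\item[b)] $Nz_T-z'_T=\sigma_*\Theta$;
\item[c)] the images of $H_3(S,\Q)$ and $H_3(U_T,\Q)$ span $H_3(T,\Q)$.
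\end{enumerate}
\end{lemma}

\begin{proof}
By \cite{BS83}, a multiple of the diagonal of $Y$ is the sum of a cycle supported on (a divisor)$\,\times\,Y$ and a cycle supported on $Y\times\,$(a surface). We let these cycles act through resolutions of the divisor and of the surface. On $CH_1(Y)$ they act through zero-cycles on the former and divisors on the latter. So a homologically trivial $1$-cycle has an algebraically trivial non-zero multiple. On $H_3(Y,\Q)$ they act through $H_1$ of the former, which is supported on a curve, and $H_3$ of the latter. So $H_3(S_0,\Q)\to H_3(Y,\Q)$ is onto for some smooth projective surface $S_0\to Y$.

We can therefore choose $z_0$, $z'$ and $N$ such that $\beta$ maps to $[z_0]$, $N\beta=[z']$, and $Nz_0-z'$ is algebraically trivial. We apply Theorem \ref{thmthreefold} and consider the diagram with exact rows
$$
\begin{array}{ccccccccc}
H_3(T)&\to&H_3(T,U_T)&\stackrel{\partial}{\to}&H_2(U_T)&\to&H_2(T)&\to&H_2(T,U_T)\\
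\downarrow&&\downarrow\wr&&\downarrow&&\downarrow&&\downarrow\wr\\
H_3(Y)&\to&H_3(Y,U)&\to&H_2(U)&\to&H_2(Y)&\to&H_2(Y,U).
\end{array}
$$
By the isomorphism on the right, $[z_T]$ lifts to a class $\beta_T\in H_2(U_T)$. By the other isomorphism, we can correct the lift so that $g_*\beta_T=\beta$.

By the choice of $S_0$, the spaces $H_3(S,\Q)$, $H_3(T,\Q)$ and $H_3(Y,\Q)$ have the same image in $H_3(T,U_T;\Q)=H_3(Y,U;\Q)$. This proves c). Finally, $N\beta_T-[z'_T]$ vanishes in $H_2(T)$ and in $H_2(U)$. So it is the image under $\partial$ of a class coming from $H_3(Y)$, and is therefore torsion. Multiplying $N$, $z'_T$ and $\Theta$ by its order, we obtain a) and b).
\end{proof}

\section{Application to curve classes}

We now prove Theorems \ref{thmcompare} and \ref{thmmain}. They will be deduced from two propositions, which involve the following notion.

Let $T$ be a projective manifold, $E_T$ a simple normal crossing divisor with complement $U_T$, and $m\geq1$. An \emph{$m$-congruent pair} consists of two smooth projective curves $C_1,C_2\subset T$, transverse to $E_T$, such that $C_1\cap mE_T=C_2\cap mE_T$ as schemes. Around each point of $C_i\cap E_T$, remove a small disc from $C_1$ and from $C_2$. In a small ball minus $E_T$, which has the homotopy type of a circle, the two boundaries are joined by an annulus. We thus get a well-defined class
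$$
\langle C_1-C_2\rangle\in H_2(U_T,\Z).
$$
When $\dim T=3$, it also has a cohomological description. Put $C=C_1\cup C_2$. The map $H^4_C(T,E_T)\to H^4_C(T)$ is injective, since $H^3_{C\cap E_T}(E_T)=0$. Our cycle lies in a regular neighbourhood of $C$, so $\langle C_1-C_2\rangle$ is the image in $H^4(T,E_T)=H_2(U_T)$ of the unique class in $H^4_C(T,E_T)$ lifting $[C_1]-[C_2]$.

\begin{proposition}\label{propK}
Let $T$ be a connected smooth projective threefold, $E_T$ a non-empty simple normal crossing divisor, and $\beta_T\in H_2(U_T,\Z)$ a class satisfying $(*)$. Then for every $m\geq1$ and every dense open subset $E_T^\circ\subset E_T$, we have $\beta_T=\langle C_1-C_2\rangle$ for an $m$-congruent pair meeting $E_T$ only in $E_T^\circ$.
\end{proposition}

\begin{proposition}\label{proplink}
Let $\pi:Y\to X$ be as in the introduction, and let $g:T\to Y$ be a transverse morphism from a connected projective manifold. There exist $m\geq1$ and a dense open subset $E_T^\circ\subset E_T$ such that $g_*\langle C_1-C_2\rangle\in A(X)$ for every $m$-congruent pair meeting $E_T$ only in $E_T^\circ$.
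\end{proposition}

Granting these statements for the moment, we derive the theorems.

\begin{proof}[Proof of Theorem \ref{thmcompare}]
We may assume $E\neq\emptyset$. Under \eqref{duality}, $\pi^*$ is the natural map $H_2(U,\Z)\to H_2(Y,\Z)$. An element of the kernel of $Z^{2n-2}(X)\to Z^{2n-2}(Y)$ is thus represented by a class $\beta$ as in Lemma \ref{lemlift}. Write $\beta=g_*\beta_T$ with $\beta_T$ satisfying $(*)$. Choose $m$ and $E_T^\circ$ by Proposition \ref{proplink}. Proposition \ref{propK} then gives $\beta=g_*\langle C_1-C_2\rangle\in A(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
As $CH_0(Y)=\Z$, statement i) follows from Theorems \ref{thmHW} and \ref{thmcompare}. For ii) it is then enough to show that $A(X)$ spans $H_2(U,\Q)$.

Let $S\subset X$ be a general complete intersection surface of very ample divisors. It has rational singularities and meets $X_{sing}$ in a finite set. The surface $\widetilde S=\pi^{-1}(S)$ is smooth, and $\Gamma=\widetilde S\cap E$ satisfies $H^1(\Gamma,\Q)=0$. So $H_2(S\cap U,\Q)=H^2(\widetilde S,\Gamma;\Q)$ is the orthogonal complement of the components of $\Gamma$ in $H^2(\widetilde S,\Q)$. In particular it is a pure polarisable Hodge structure.

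The map $H_2(S\cap U,\Q)\to H_2(U,\Q)$ is onto, by the Lefschetz theorem for quasi-projective manifolds \cite[II.1.2]{GM88}. Hence $H_2(U,\Q)$ is pure of weight $-2$. It therefore injects into $H_2(Y,\Q)$, and consists of Hodge classes because $Y$ is rationally connected. By semisimplicity these lift to Hodge classes in $H_2(S\cap U,\Q)$. Up to a multiple, the latter are classes of line bundles on $\widetilde S$ of degree zero on every component of $\Gamma$. Since $S$ has rational singularities, such line bundles descend to $S$ \cite{Art62}. They are then represented by divisors avoiding the finite set $S\setminus U$.
\end{proof}

We turn to Proposition \ref{propK}, and first recall what we need from $K$-theory. For a complex projective scheme $W$, let $K(W)$ be its non-connective algebraic $K$-theory spectrum, and $KU(W)$ the topological $K$-theory spectrum of $W(\C)$. Let $F(W)$ be the fibre of the natural map $K(W)\to KU(W)$ (see for instance \cite{Bla16}). We write $/l$ for coefficients in $\Z/l$, where $l\geq1$ is arbitrary.
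\begin{enumerate}
\item[(K1)] The functor $K(-)/l$ is invariant under nilpotent thickenings and satisfies Mayer--Vietoris for closed covers \cite{Wei89}, \cite[\S9]{TT90}. The same then holds for $F(-)/l$.
\item[(K2)] If $W$ is smooth of dimension at most two, $K_i(W;\Z/l)\to KU^{-i}(W;\Z/l)$ is bijective for $i\geq1$ and injective for $i=0$ \cite{Sus95, PW01}. Equivalently, $\pi_i(F(W)/l)=0$ for $i\geq0$.
\item[(K3)] The map of spectra $K\to KU$ commutes with tensor product by a line bundle, and with push-forward along morphisms of projective manifolds, the push-forward on $KU$ being the Gysin map \cite{Tho83}, \cite{Bla16, HLP20}.
\end{enumerate}

Let $T$ and $E_T$ be as in Proposition \ref{propK}. Let $D=T_1\cup T_2$ be the scheme obtained by gluing two copies of $T$ along $mE_T$. The folding map $\nu:D\to T$ is finite, so $D$ is projective. Let $K(D,T_2)$ be the fibre of $K(D)\to K(T_2)$. We have $KU(D,T_2)=KU(T,E_T)$. Restriction to $T_1$ therefore defines a map from $K(D,T_2)$ to the homotopy fibre product
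$$
P:=K(T)\times_{KU(T)}KU(T,E_T).
$$

\begin{lemma}\label{lemsat}
The cokernel of $K_0(D,T_2)\to\pi_0P$ is torsion free.
\end{lemma}

\begin{proof}
Both spectra map to $KU(T,E_T)$, with respective fibres $F(D,T_2)$ and $F(T)$. So the cofibre $\Psi$ of $K(D,T_2)\to P$ is also the cofibre of $F(D,T_2)\to F(T)$. By (K1) we get $\Psi/l\simeq F(E_T)/l$. By (K1) again, this is a finite homotopy limit of spectra $F(W)/l$, where $W$ runs over the intersections of components of $E_T$. Thus (K2) gives $\pi_1(\Psi/l)=0$ for all $l$. Hence $\pi_0\Psi$ is torsion free, and it contains the cokernel.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propK}]
We use the notation of $(*)$.

{\em a) A topological class.} Let $KU^0(T,E_T)'$ be the group of classes of rank zero with $c_1=0$ in $H^2(T,E_T;\Z)$. Since $T$ has real dimension six, the Atiyah--Hirzebruch spectral sequence gives an exact sequence
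$$
0\to H^6(T,E_T;\Z)\to KU^0(T,E_T)'\stackrel{c_2}{\longrightarrow}H^4(T,E_T;\Z)\to0.
$$
There is a similar sequence for $T$, and $H^6(T,E_T;\Z)=H^6(T,\Z)$. So an element of $KU^0(T,E_T)'$ amounts to a compatible choice of its second Chern class and of its image in $KU^0(T)'$.

Let $a\in K_0(T)$ be the combination of structure sheaves given by $z_T$, so that $c_2(a)=-[z_T]$. Let $\xi\in KU^0(T,E_T)'$ be the class with $c_2(\xi)=-\beta_T$ which has the same image as $a$ in $KU^0(T)$. Choose $\rho\in\pi_0P$ lying over $(a,\xi)$.

{\em b) The class $\xi$ lifts to $K_0(D,T_2)$.} The class $\theta=[\sO_S]-[\sO_S(-\Theta)]$ is topologically trivial. By $(*)$, $Na-\sigma_*\theta$ is the sum of the class defined by $z'_T$ and the class of a zero-cycle, which we may move into $U_T$. This sum is supported away from $E_T$. Placing it on $T_1$, we get an element $\zeta\in K_0(D,T_2)$ with image $Na-\sigma_*\theta$ in $K_0(T)$ and with $c_2(\zeta)=-[z'_T]=-N\beta_T$. By a), its image in $KU^0(T,E_T)$ is $N\xi$. Hence
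$$
N\rho-\zeta=j(\lambda),
$$
where $j:\pi_0F(T)\to\pi_0P$ is the natural map and $\lambda$ has image $\sigma_*\theta$ in $K_0(T)$.

Let $B\to\mathrm{Pic}^0(T)$ be a morphism from a smooth projective curve which is surjective on $H_1(-,\Q)$. By (K3), the Poincar\'e bundle on $B\times T$ defines an integral transform $\Phi$ from $B$ to $T$ on the spectra $K$, $KU$ and $F$. Put
$$
\Lambda=\sigma_*\pi_0F(S)+\Phi\,\pi_0F(B)\subset\pi_0F(T).
$$
This group is divisible by (K2). As $\theta$ lifts to $\pi_0F(S)$, we have $\lambda\in\Lambda+\partial u$ for some $u\in KU^{-1}(T)$, where $\partial$ is the boundary map.

We claim that $KU^{-1}(T)\otimes\Q$ is spanned by the images of $KU^{-1}(B)$, $KU^{-1}(S)$ and $KU^{-1}(T,E_T)$. The Chern character identifies this space with the sum of the $H^i(T,\Q)$ for $i=1,3,5$. The image of $KU^{-1}(T,E_T)\otimes\Q$ contains $H^5$, as $H^5(E_T)=0$, and also the image of $H^3(T,E_T;\Q)=H_3(U_T,\Q)$. By Riemann--Roch, $KU^{-1}(S)\otimes\Q$ contributes $\sigma_*H^1(S,\Q)$ modulo $H^5$. By part c) of $(*)$, we have now obtained $H^3\oplus H^5$. Modulo this subspace, $KU^{-1}(B)\otimes\Q$ maps onto $H^1$. This proves the claim.

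The map $j\partial$ vanishes on the image of $KU^{-1}(T,E_T)$, and $\partial$ sends the other two images into $\Lambda$. So $M(N\rho-\zeta)\in j(\Lambda)$ for some $M\geq1$. Since $\Lambda$ is divisible, there is $\mu\in\Lambda$ with
$$
MN(\rho-j(\mu))=M\zeta .
$$
By Lemma \ref{lemsat}, $\rho-j(\mu)$ comes from a class $\eta\in K_0(D,T_2)$. The image of $\eta$ in $KU^0(T,E_T)$ is $\xi$.

{\em c) The congruent pair.} Let $L$ be the pull-back to $D$ of an ample line bundle on $T$. As $D$ is projective, there are integers $k,k'$ and a globally generated vector bundle $V$ on $D$, of rank $r\geq2$, with
$$
[V]=r[L^{k}]-\eta\cdot[L^{k'}]\quad\text{in }K_0(D).
$$
Let $V'=\nu^*(V|_{T_2})$, so that $[V']=r[L^k]$. Since $\eta$ has rank zero and $c_1(\eta)=0$, we find
\begin{equation}\label{ctwo}
c_2(V)-c_2(V')=-c_2(\eta)=\beta_T
\end{equation}
in the direct summand $H^4(D,T_2;\Z)=H^4(T,E_T;\Z)$ of $H^4(D,\Z)$.

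Take $r-1$ general sections of $V$, and let $C_i$ be the intersection of their degeneracy scheme with $T_i$. By Kleiman's transversality theorem \cite{Kle74}, the $C_i$ are smooth curves, transverse to $E_T$ and disjoint from $E_T\setminus E_T^\circ$. They have the same intersection with $T_1\cap T_2=mE_T$, so they form an $m$-congruent pair. Put $C=C_1\cup C_2\subset T$. The sections localise $c_2(V)$ and $c_2(V')$ to classes supported on $\nu^{-1}(C)$, and these classes agree on $T_2$. Their difference thus comes from $H^4_C(T,E_T)$, and it maps to $[C_1]-[C_2]$ in $H^4_C(T)$. So \eqref{ctwo} says that $\beta_T=\langle C_1-C_2\rangle$.
\end{proof}

For Proposition \ref{proplink}, we complete $C_1$ and $C_2$ to complete intersections having the same residual curve near the singular locus.

\begin{proof}[Proof of Proposition \ref{proplink}]
{\em a) Choice of $m$.} Choose an affine open set $X_0\subset X$ containing the images of the generic points of $T$ and $E_T$. Embed it in $\C^M$, with coordinates $y$. The generic point of $T$ maps to $U$. So there are equations $G=(G_1,\ldots,G_{M-n})$ vanishing on $X_0$ and linear forms $u=(u_1,\ldots,u_n)$ such that $\delta=\det\bigl(\partial(G,u)/\partial y\bigr)$ does not pull back to zero on $T$. Let $c\geq1$ bound the vanishing orders of $\delta$ and of $\fb$ along the components of $E_T$. There is a dense open set $E_T^\circ$, lying over $X_0$, such that $\delta$ and $\fb$ vanish to order at most $c$ along every arc transverse to $E_T$ at a point of $E_T^\circ$. We take $m=2c+1$.

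Let $C_1,C_2$ be a pair as in the statement. We may discard the components contained in $U_T$. Choose a rational function $t$ on $T$ which is regular at the points of $C_1\cap E_T$, separates them, and is \'etale on $C_1$ (hence on $C_2$) at these points. Put $X'=X\times\PP^1$ and $Z'=X_{sing}\times\PP^1$, so that $\dim Z'\leq n-1$. The map $(\pi g,t)$ sends $C_i$ birationally onto a curve $\Gamma_i\subset X'$, and $Q=\Gamma_1\cap Z'=\Gamma_2\cap Z'$ is finite. When working near a point $b=(x,t_0)\in Q$, we translate $t$ so that $t_0=0$. There $\Gamma_i$ is the graph of an arc $\gamma_i(t)$, and $\gamma_1\equiv\gamma_2\bmod t^m$.

{\em b) Two complete intersections.} Fix an ample bundle $\sO(1)$ on $X'$, trivialised near $Q$. We will use the following consequence of Serre vanishing and Bertini's theorem. Let $\Gamma\subset X'$ be a reduced curve with $\Gamma\cap Z'=Q$, and let $k\geq1$. Suppose given, at each $b\in Q$, $n$ holomorphic germs in the ideal of $\Gamma$. Then for $d\gg0$ there are $n$ sections of $\sI_\Gamma(d)$ congruent to these germs modulo $\fm_b^k\sI_\Gamma$. A general such $n$-tuple vanishes on a generically reduced curve which meets $Z'$ only in $Q$.

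Apply this to $\Gamma_1$ and the germs $u(y)-u(\gamma_1(t))$, with $k>c$. We get a section $f$ of $\sO(d)^{\oplus n}$ with zero cycle $\Gamma_1+R$. By generality, $x$ is an isolated zero of $f(\cdot,0)$ on $X$. Extend $f$ near $b$ to $\C^M\times\C$, preserving the congruence. Write $(G,f)=\mathbf{A}\cdot(y-\gamma_1(t))$ for a holomorphic $M\times M$ matrix $\mathbf{A}$, and put $h=\det\mathbf{A}$. By Cramer's rule $h$ vanishes on $R$. Along $\Gamma_1$, the function $h$ is the Jacobian of $(G,f)$ with respect to $y$. So it has the same order $c_0\leq c$ as $\delta$. It also has order $c_0$ along $\Gamma_2$; in particular $\Gamma_2$ and $R$ have no common component. Since $f$ has order at least $m$ along $\Gamma_2$, the germ
$$
\tilde f=f-\frac{f(\gamma_2(t),t)}{h(\gamma_2(t),t)}\,h
$$
is holomorphic and vanishes on $\Gamma_2\cup R$. It is congruent to $f$ modulo $t^{c+1}$, and has order at least $m$ along $\Gamma_1$.

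Now apply the above to $\Gamma_2\cup R$ and the germs $\tilde f$, with $k\gg0$. We get a section $f'$ of $\sO(d')^{\oplus n}$ with zero cycle $\Gamma_2+R+R'$.

{\em c) A local homotopy.} Near $b$, put $f^\tau=(1-\tau)f+\tau f'$ for $\tau\in[0,1]$. Along $\Gamma_1$, the system $(G,f^\tau)$ vanishes to order at least $m>2c_0$, and its Jacobian has order $c_0$. By Newton's lemma it has a unique solution $y=\gamma^\tau(t)$ congruent to $\gamma_1$ modulo $t^{c_0+1}$. This solution is analytic in $(\tau,t)$, and
$$
\gamma^\tau\equiv\gamma_1\mod t^{c+1}.
$$
Uniqueness gives $\gamma^0=\gamma_1$ and $\gamma^1=\gamma_2$. For small $t\neq0$, neither $\delta$ nor $h$ vanishes at $(\gamma^\tau(t),t)$. So $\gamma^\tau(t)$ is a smooth point of $\{G=0\}$, and it lies in $U$ by continuity in $\tau$. Moreover $(\gamma^\tau(t),t)\notin R$. As $\fb$ has order at most $c$ along $\gamma_1$, the arcs $\gamma^\tau$ lift to a continuous family of arcs in $Y$, all through the same point of $E$.

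We claim that for small $t\neq0$, the zeros of $f^\tau(\cdot,t)$ near $x$ are $\gamma^\tau(t)$ and the points of $R$, and that they are simple. We have $f^\tau(\cdot,0)\equiv f(\cdot,0)$ modulo $\fm_x^k$, with $k\gg0$. So on a small compact neighbourhood $\Omega$ of $x$ in $X$, the only zero of $f^\tau(\cdot,0)$ is $x$. Hence there is $\epsilon>0$ such that no $f^\tau(\cdot,t)$ with $|t|\leq2\epsilon$ vanishes on a fixed collar of $\partial\Omega$. The number of zeros in $\Omega$, counted with their positive multiplicities, is then independent of $(\tau,t)$. The claim holds for $\tau=0$, and for every $\tau$ we have exhibited the same number of distinct zeros. This proves the claim. Taking $\tau=1$, we see that $R'$ misses $Q$, so that $R'\subset U\times\PP^1$.

{\em d) Comparison of the classes.} A continuous section of $\sO(d)^{\oplus n}$ without zeros on $Z'$ has a zero class in
$$
H_2(U\times\PP^1,\Z)=H^{2n}(X',Z';\Z)=H^{2n}(X',\Z),
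$$
which is the Euler class $e_d$ of the bundle. Taking a general algebraic section, we see that $e_d\in A(X')$.

Near each $b\in Q$, replace $f'$ by $f^{\tau(y,t)}$. Here $\tau$ is a continuous function, equal to $1$ outside $\Omega\times\{|t|<2\epsilon\}$. Off the collar, we take it to depend only on $|t|$ and to vanish for $|t|\leq\epsilon$. We obtain a continuous section $f''$ of $\sO(d')^{\oplus n}$ which equals $f$ near $Q$ in our trivialisations. By c), its zero cycle is $\widetilde\Gamma_2+R+R'$. The cycle $\widetilde\Gamma_2$ is obtained from $\Gamma_2$ by replacing each disc $|t|\leq2\epsilon$ with the graph of $t\mapsto\gamma^{\tau(|t|)}(t)$. In $\Gamma_1-\widetilde\Gamma_2$ the discs $|t|\leq\epsilon$ cancel, and the remaining annuli lie over small balls of $Y$. So $\Gamma_1-\widetilde\Gamma_2$ is a cycle in $U\times\PP^1$ whose class projects to $g_*\langle C_1-C_2\rangle$.

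As $\dim_{\mathbb R}Z'<2n$, we can perturb $f$ and $f''$ in the same way near $Q$ so that they have no zeros on $Z'$. This does not change the difference of their zero cycles. Therefore
$$
[\Gamma_1-\widetilde\Gamma_2]=e_d-e_{d'}+[R']\in A(X').
$$
Projecting to $U$ gives $g_*\langle C_1-C_2\rangle\in A(X)$.
\end{proof}

\end{document}
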